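\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pr}[1]{\textup{(\ref{#1})}}

\begin{document}

\title[Universal quadratic forms beyond the fourth root of the discriminant]
{Universal quadratic forms beyond\\ the fourth root of the discriminant}
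\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a fixed degree, the known lower bounds for the rank of a universal quadratic form stop at the fourth root of the discriminant $\Delta$. We go beyond this exponent in every even degree. For almost all totally real quadratic extensions of a fixed totally real field, the rank is at least $\Delta^{3/10-\varepsilon}h^{-6/5}$ if the class number $h$ is at most $\Delta^{1/9}$. The class number drops out when non-free lattices of rank one must be represented as well. For an absolute constant $\eta>0$, the rank is $\gg\Delta^{1/4+\eta}$ over every real quadratic field of prime discriminant and class number one, and, unconditionally, over infinitely many totally real orders of each even degree.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\OO$ be an order in a totally real number field $K$. A totally positive definite quadratic $\OO$-lattice is called \emph{universal} when every totally positive element of $\OO$ occurs among its values. We do not assume that lattices are free or classical. We write $m(\OO)$ for the least rank of a universal lattice and $\Delta_\OO$ for the discriminant. For $\OO=\OK$ we write $m(K)$ and $\Delta_K$, and $h_K$ is the class number. We also consider the least rank $m_1(K)$ of a \emph{$1$-universal} lattice, which has to represent every totally positive definite $\OK$-lattice of rank one, free or not (cf.\ \cite{PVYY}). Thus $m(K)\le m_1(K)$, with equality if $h_K=1$.

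Blomer--Kala \cite{BK1} and Kala \cite{Ka} proved that $m(K)$ is unbounded for real quadratic fields. Kala--Yatsyna--\.Zmija \cite{KYZ} gave the bound $m(K)\ge\Delta_K^{1/24-\varepsilon}$ for almost all of them, whereas Kim \cite{Ki} had found infinitely many with $m(K)\le8$. The strongest lower bounds come from the method of Yatsyna \cite{Ya1}, which counts the totally positive elements of trace one in the codifferent. It gives
\begin{equation}\label{eq:quarter}
m(K)\gg\Delta_K^{1/4}
\end{equation}
for a family of simplest cubic fields (Kala--Tinkov\'a \cite{KT}) and for primitive fields whose codifferent has a totally positive generator (Oller \cite{O}). Recently Yatsyna \cite{Ya2} obtained \eqref{eq:quarter} in every degree $d\ge2$, for the subfields $K_q$ of degree $d$ of $\Q(\zeta_q)$, where $q\equiv1\pmod{2d}$ is prime.

For classical lattices the same method gives the exponent $1/2$. A square root is lost in \eqref{eq:quarter} because a root system of rank $n$ can have $\gg n^2$ roots. To our knowledge, no exponent above $1/4$ has been obtained for any family of fields or orders of fixed degree, even under the assumption of class number one. We will obtain such exponents in all even degrees, without any hypothesis on the codifferent.

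\begin{theorem}\label{thm:main}
Let $F$ be a totally real number field and let $0<\delta\le1/36$. All but $O_{F,\delta}(Y^{1-4\delta})$ of the totally real quadratic extensions $K/F$ with $\Delta_K\le Y$ have the following two properties.
\begin{enumerate}
\item\label{thm:main:free} If $h_K\le\Delta_K^{1/9}$, then $m(K)\ge\Delta_K^{3/10-\delta}\,h_K^{-6/5}$.
\item\label{thm:main:all} Whatever the class number, $m_1(K)\ge\Delta_K^{3/10-\delta}$.
\end{enumerate}
\end{theorem}

There are $\asymp_FY$ such extensions \cite{CDO}, so the exceptions have density zero. They are also negligible among the fields of prime discriminant. For $d=2$ this sharpens \cite[Thm.~1.1(2)]{Ya2} as follows.

\begin{corollary}\label{cor:Kq}
Let $0<\delta\le1/36$. For all but $O_\delta(Y^{1-4\delta})$ primes $q\equiv1\pmod4$ up to $Y$, the field $K_q=\Q(\sqrt q)$ satisfies
\[
m(K_q)\gg q^{1/4}+q^{3/10-\delta}h_{K_q}^{-6/5}.
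\]
\end{corollary}

With a smaller exponent we can dispense with the exceptional set.

\begin{theorem}\label{thm:every}
There is an absolute constant $\eta>0$ for which the following holds.
\begin{enumerate}
\item\label{thm:every:field} We have $m(\Q(\sqrt q))\gg q^{1/4+\eta}$ for every prime $q\equiv1\pmod 4$ such that $\Q(\sqrt q)$ has class number one.
\item\label{thm:every:order} Let $K$ be a totally real abelian field, let $F$ be a subfield with $[K:F]=2$, and let $p$ be a prime. Then the orders $\OO_n=\OF+p^n\OK$ satisfy $m(\OO_n)\gg_{K,p}\Delta_{\OO_n}^{1/4+\eta}$.
\end{enumerate}
In particular, in every even degree there are infinitely many totally real orders $\OO$ over which every universal quadratic form has rank $\gg\Delta_\OO^{1/4+\eta}$.
\end{theorem}

Theorem \ref{thm:main}\pr{thm:main:free} improves on \eqref{eq:quarter} as soon as $h_K\le\Delta_K^{1/24-\delta}$. The Cohen--Lenstra heuristics \cite{CL} suggest that almost all real quadratic fields have $h_K=\Delta_K^{o(1)}$, and that about three quarters of the fields $\Q(\sqrt q)$ have class number one. However, it is not known that such small class numbers occur infinitely often. The infinite families that we obtain unconditionally are therefore those of Theorems \ref{thm:main}\pr{thm:main:all} and \ref{thm:every}\pr{thm:every:order}. We prove nothing in odd degree, and we do not reach the exponent $1/2$ of the upper bound $m(K)\ll\Delta_K^{1/2+\varepsilon}$ for real quadratic fields \cite{BK2}. The constant in Theorem \ref{thm:every}\pr{thm:every:field} is ineffective.

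\medskip

Our starting point is an idea of Blomer--Kala \cite{BK1}: a small class number supplies many elements of small norm, and the vectors representing them tend to be orthogonal. Orthogonality is forced only for norms up to about $\Delta^{1/4}$. We take larger norms and study the graph formed by the pairs of vectors that are not orthogonal. By a theorem of Rosenfeld \cite{Ro}, the rank remains large if this graph has no triangles (Lemma \ref{lem:graph}). A triangle gives a solution of a system of Diophantine equations over $F$. On average over $K$, we show that there are fewer solutions than vertices for norms up to about $\Delta^{3/10}$ (Proposition \ref{prop:triangles}). For an individual order we show instead that, after a few vertices are removed, every triangle has very few common neighbours (Proposition \ref{prop:individual}). The reason is that these neighbours give small zeros of a trilinear form of large discriminant, which is a cube in the sense of Bhargava \cite{Bh}.

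\section{Preliminaries}\label{sec:prelim}

A \emph{quadratic $\OO$-lattice of rank $r$} is a finitely generated $\OO$-module $\Lambda$ that spans an $r$-dimensional quadratic space $(K\Lambda,Q)$ and satisfies $Q(\Lambda)\subseteq\OO$. All our lattices are totally positive definite. The symmetric bilinear form $B$ with $B(v,v)=Q(v)$ satisfies $2B(\Lambda,\Lambda)\subseteq\OO$.

We fix a totally real field $F$ of degree $e$. For an element or ideal of $F$, the symbol $\Nm$ denotes the absolute value of its norm to $\Q$. Greatest common divisors $(\cdot,\cdot)$ are ideals. The \emph{size} $\|\xi\|$ of an algebraic number is the largest absolute value of its conjugates. A \emph{box} is a product of intervals in $F\otimes\R=\R^e$ or in $K\otimes\R$.

Throughout, $Z$ is a large parameter and $Y=Z^e$. We write $U\lesssim V$ if $U\ll_\varepsilon Z^\varepsilon V$ for every $\varepsilon>0$. Implied constants may depend on $F$ and on the other data fixed in the theorems. We consider totally positive non-squares $D\in\OF$ all of whose conjugates are $\asymp Z$, and orders $\OO$ of $K=F(\sqrt D)$ with
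\begin{equation}\label{eq:setup}
c\,\OO\subseteq R\subseteq\OO,\qquad R:=\OF[\sqrt D],
\end{equation}
where $c$ is a fixed positive integer. Then $\Delta_\OO\asymp\Nm D\asymp Y$. The non-trivial automorphism $\xi\mapsto\bar\xi$ of $K/F$ preserves $\OO$.

Every maximal order $\OK$ with $[K:F]=2$ and $\Delta_K\asymp Y$ arises in this way, with $c$ depending only on $F$. Indeed, after multiplying $D$ by a square we may assume that its conjugates are comparable and that $(D)=\fr c^2\fr s$, where $\fr s$ is squarefree and $\fr c$ is one of a fixed set of integral representatives of the class group of $F$. If $a+b\sqrt D\in\OK$, then $2a\in\OF$ and $2b\in\fr c^{-1}$.

We collect some standard counting estimates.

\begin{lemma}\label{lem:count}
Let $\fr m$ be a non-zero ideal of $\OF$ of norm $Z^{O(1)}$, and let $0<W\le Z^{O(1)}$.
\begin{enumerate}
\item\label{lem:count:box} A box of volume $W$ contains $\ll1+W/\Nm\fr m$ elements of any coset of $\fr m$. If it is centred at $0$, it contains $\ll W/\Nm\fr m$ non-zero elements of $\fr m$.
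\item\label{lem:count:div} Uniformly in number fields of bounded degree, a non-zero integral ideal of norm $Z^{O(1)}$ has $\lesssim1$ divisors and $\lesssim1$ generators of size $Z^{O(1)}$.
\item\label{lem:count:gcd} We have $\sum_{\Nm\fr l\le W}\Nm(\fr l,\fr m)\lesssim W$ and $\sum_{\Nm\fr l\le W}\Nm(\fr l,\fr m)/\Nm\fr l\lesssim1$.
\item\label{lem:count:ideals} The order $\OO$ has $\lesssim W$ ideals of index at most $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
\pr{lem:count:box} A box of volume less than $\Nm\fr m$ contains at most one element of each coset.

\pr{lem:count:div} The first claim is the divisor bound. The conjugates of the generators in question have absolute values between $Z^{-O(1)}$ and $Z^{O(1)}$. Two generators for which these lie in the same dyadic ranges differ by a unit of size at most $2$, and there are $O(1)$ such units of bounded degree.

\pr{lem:count:gcd} Sort the ideals $\fr l$ by the divisor $(\fr l,\fr m)$ of $\fr m$.

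\pr{lem:count:ideals} Locally at a prime $\fr p$ of $F$ we have $\OO=\OF[\tau]$, where $\tau$ is a root of a monic quadratic polynomial whose discriminant divides $4D$. Every ideal is locally $\fr p^s(\fr p^a,\tau-x)$, with $x$ a root of this polynomial modulo $\fr p^a$, and there are at most $2\Nm(\fr p^a,4D)$ such roots. Hence $\lesssim\Nm(\fr l,4D)$ ideals have $\OF$-index $\fr l$, and \pr{lem:count:gcd} applies.
\end{proof}

\section{Lower bounds from elements of small norm}\label{sec:bounds}

In this section we attach a graph to a family of vectors of small norm and bound its number of edges. We first explain how the graph controls the rank. Part \pr{lem:graph:three} of the next lemma is Rosenfeld's theorem \cite{Ro}. Arguments of this kind with traces of the Gram matrix are well known; see Balla--Letzter--Sudakov \cite{BLS}.

\begin{lemma}\label{lem:graph}
Let $w_1,\dots,w_M\in\R^r$ be non-zero, and join $i\ne j$ by an edge if $\langle w_i,w_j\rangle\ne0$.
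\begin{enumerate}
\item\label{lem:graph:three} If there are no triangles, then $M\le2r$.
\item\label{lem:graph:four} If all degrees are at most $s$, and the three vertices of each triangle have at most $t$ common neighbours, then $M\le\bigl(1+(t+2)^{2/3}s^{1/3}\bigr)r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the $w_i$ are unit vectors. For a set $S$ of vertices, let $A_S$ be its Gram matrix and $\rho(S)$ the largest eigenvalue of $A_S$. Thus $\rho(S)=\max_{|w|=1}\sum_{j\in S}\langle w,w_j\rangle^2$. We claim that if every edge inside $S$ lies in at most $t$ triangles inside $S$, then
\begin{equation}\label{eq:cube}
\tr A_S^3\le(t+2)^2|S|.
\end{equation}
Let $S'$ be the set of neighbours in $S$ of a vertex $i\in S$. Each row of $A_{S'}$ has at most $t+1$ non-zero entries, so $\rho(S')\le t+1$ and $\rho(S'\cup\{i\})\le t+2$. The $i$th row $a$ of $A_S$ is supported on $S'\cup\{i\}$, and so $|a|^2\le t+2$. Hence $(A_S^3)_{ii}=aA_Sa^{\mathsf T}\le(t+2)^2$, which proves \eqref{eq:cube}.

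The full Gram matrix $A$ is positive semidefinite, with trace $M$ and rank at most $r$. In case \pr{lem:graph:three}, H\"older's inequality and \eqref{eq:cube} give $M^3\le r^2\tr A^3\le4r^2M$. In case \pr{lem:graph:four}, we apply \eqref{eq:cube} to the set $S$ of neighbours of $i$ and get $(A^2)_{ii}\le1+\rho(S)\le1+(t+2)^{2/3}s^{1/3}$. It remains to use $M^2\le r\tr A^2$.
\end{proof}

From now on let
\[
Z^{1/4}\le X\le Z^{3/10},\qquad k:=X^2/\sqrt Z,\qquad\text{so that}\quad1\le k\le X^{1/3}.
\]
Let $\OO$ be as in \eqref{eq:setup} and let $\Lambda$ be a quadratic $\OO$-lattice. Consider finitely many non-zero vectors $v_i\in K\Lambda$ and invertible fractional ideals $\fr a_i$ with $\fr a_i\bar{\fr a}_i=\OO$ and $\fr a_iv_i\subseteq\Lambda$. Put
\[
\gamma_{ij}=2cB(v_i,v_j),\qquad g_{ij}=\gamma_{ij}\bar\gamma_{ij}.
\]
Then $\gamma_{ij}\in c(\fr a_i\fr a_j)^{-1}$ and $\bar\gamma_{ij}\in c\,\fr a_i\fr a_j$, so $g_{ij}\in\OF$. We call these data an \emph{$X$-system} if
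\begin{enumerate}
\item[(S1)] $\|g_{ii}\|\ll X$ for all $i$, and
\item[(S2)] for $i\ne j$, the ideal $g_{ii}g_{jj}\OF$ is not a square.
\end{enumerate}
For (S1) it is enough that $\Nm g_{ii}\ll X^e$, since we may multiply $v_i$ by a unit of $F$. By (S2), the ideal $g_{ii}\OF$ determines $i$. The system is \emph{free} if $\fr a_i=\OO$ for all $i$; other systems are needed only for Theorem \ref{thm:main}\pr{thm:main:all}. The \emph{graph} of the system joins $i\ne j$ when $\gamma_{ij}\ne0$. Through a real embedding of $K$, Lemma \ref{lem:graph} applies to this graph and to its induced subgraphs, with $r=\rank\Lambda$.

A product of $n\ge1$ factors $\gamma_{ij}$ and $n$ factors $\bar\gamma_{ij}$ is \emph{balanced} if each index occurs equally often in the two groups of factors. Such a product lies in $c\,\OO\subseteq R$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\sigma(\gamma_{ij})^2\le\sigma(\gamma_{ii}\gamma_{jj})\qquad\text{for all embeddings }\sigma\colon K\to\R,
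\end{equation}
so the product has size $\ll_nX^n$. Thus a balanced product equals $a+b\sqrt D$ with
\begin{equation}\label{eq:balanced}
a,b\in\OF,\qquad\|a\|\ll_n X^n,\qquad\|b\|\ll_n kX^{n-2}.
\end{equation}
For an edge $ij$, let $u_{ij}$ be the coefficient of $\sqrt D$ in the balanced product
\[
\lambda_{ij}=\gamma_{ij}^2\bar\gamma_{ii}\bar\gamma_{jj}.
\]
Its relative norm $g_{ij}^2g_{ii}g_{jj}$ is not a square by (S2), so $\lambda_{ij}\notin F$. Therefore $u_{ij}\ne0$ and $\|u_{ij}\|\ll k$.

\begin{lemma}\label{lem:edges}
For $W\le Z^{O(1)}$, the graph of an $X$-system has $\lesssim Wk^e$ edges $ij$ with $\Nm g_{ij}\le W$.
\end{lemma}

\begin{proof}
The invertible ideal $\fr g=\gamma_{ij}\fr a_i\fr a_j$ has index $\Nm g_{ij}$ in $\OO$, so it can be chosen in $\lesssim W$ ways. We fix $\fr g$ and, in $\lesssim1$ ways, the dyadic ranges of the conjugates of $\lambda_{ij}$. If some edge has these data, then $\lambda_{ij}$ is confined to a box in $K\otimes\R$ that is centred at $0$ and has volume $\ll[\OO:\fr g]^2X^{2e}$.

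By \eqref{eq:CS} we have $0<\sigma(g_{ij}^2)\le\sigma(\lambda_{ij})$ for all $\sigma$, so the box also contains $g_{ij}^2$. Both $\lambda_{ij}$ and $g_{ij}^2$ lie in $\fr g^2$, and they are linearly independent over $F$. Multiplying them by an integral basis of $F$, we find $2e$ linearly independent points of the lattice $\fr g^2$ in a bounded dilate of the box. By Blichfeldt's inequality, a symmetric convex body whose lattice points span the space contains $\ll\text{volume}/\text{covolume}$ lattice points. The covolume of $\fr g^2$ is $\asymp[\OO:\fr g]^2Y^{1/2}$, so there are $\ll X^{2e}Y^{-1/2}=k^e$ choices for $\lambda_{ij}$.

Finally, $\fr g$ and $\lambda_{ij}$ determine the ideal $g_{ii}g_{jj}\OF$, which leaves $\lesssim1$ choices for $i$ and $j$.
\end{proof}

\section{Triangles on average}\label{sec:triangles}

We call an edge $ij$ \emph{heavy} if $\Nm g_{ij}>k^{2e}$. By Lemma \ref{lem:edges}, all but $\lesssim k^{3e}$ edges are heavy. In this section we will prove the same bound, on average over $D$, for the number of triangles made of heavy edges.

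\begin{proposition}\label{prop:triangles}
Suppose that for each $D$ in a set $\mathcal D$ we are given an $X$-system in which every $g_{ii}$ generates an ideal $4c^2\fr p\fr p'$, where $\fr p\ne\fr p'$ are primes of $F$ of norm at least $X^{e/2}$. Let $T(D)$ be the number of triangles with three heavy edges in its graph. Then
\[
\sum_{D\in\mathcal D}T(D)\lesssim Yk^{3e}.
\]
\end{proposition}

\begin{proof}
We will attach to each triangle a solution of a system of equations over $\OF$, and then count the solutions, choosing $D$ last.

Label the vertices of the triangle $1,2,3$. For $\{i,j,l\}=\{1,2,3\}$ put
\[
n_l=g_{ll},\qquad g_l=g_{ij},\qquad u_l=u_{ij},\qquad\kappa_l=\gamma_{li}\gamma_{lj}\bar\gamma_{ll}\bar\gamma_{ij}=a_l+b_l\sqrt D,
\]
and let $G=g_1g_2g_3$. The elements $n_l,g_l,u_l$ are non-zero, and by \eqref{eq:balanced}
\[
\|n_l\|,\|g_l\|\ll X,\qquad\|a_l\|\ll X^2,\qquad\|b_l\|,\|u_l\|\ll k.
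\]
Let $y$ be the coefficient of $\sqrt D$ in the balanced product $\mu=\gamma_{11}\bar\gamma_{22}\gamma_{23}^2\bar\gamma_{13}^2$. By (S2), $\mu\bar\mu$ is not a square, so $y\ne0$. The identities $\kappa_l\bar\kappa_l=n_lG$, $\kappa_i\kappa_j=g_ig_j\lambda_{ij}$ and $\bar\kappa_1\kappa_2=g_3\mu$ give
\begin{align}
a_l^2-Db_l^2&=n_lG,\label{eq:norm}\\
a_ib_j+a_jb_i&=u_lg_ig_j,\label{eq:plus}\\
a_1b_2-a_2b_1&=g_3y.\label{eq:minus}
\end{align}
Since $b_3(a_1b_2-a_2b_1)=b_2(a_1b_3+a_3b_1)-b_1(a_2b_3+a_3b_2)$, it follows that
\begin{gather}
b_3y=b_2u_2g_1-b_1u_1g_2,\label{eq:b3}\\
2a_1b_2=u_3g_1g_2+g_3y,\qquad2a_2b_1=u_3g_1g_2-g_3y.\label{eq:a}
\end{gather}
By \eqref{eq:plus}, at most one $b_l$ vanishes, so we can choose the labels with $\Nm b_1\ge\Nm b_2>0$. By \eqref{eq:norm}, the tuple formed by $D$ and all $a_l,b_l,g_l$ determines the $n_l$, and hence the triangle. It therefore suffices to count these tuples.

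At the cost of a factor $\lesssim1$, we fix the dyadic ranges of the absolute values of the conjugates of each $g_l$. Then $g_l$ lies in a fixed box centred at $0$ of volume $V_l\asymp\Nm g_l$. Put $V=V_1V_2V_3$, so that $V\ll X^{3e}\le Y$.

Let $\fr t=(a_1,a_2,a_3,b_1,b_2,b_3)$ and $\fr s=(G,b_1^2,b_2^2,b_3^2)$. By \eqref{eq:norm}, $\fr s$ divides every $a_l^2$, and so $\fr s\mid\fr t^2$. Once all $a_l,b_l,g_l$ are given, \eqref{eq:norm} determines $D$ modulo $G\fr s^{-1}$. Moreover, $D$ lies in a box of volume $\ll Y$. As $D=(a_1^2-n_1G)/b_1^2$, it also lies in a box of volume $\ll X^eV/(\Nm b_1)^2$. By Lemma \ref{lem:count}\pr{lem:count:box}, the number of choices for $D$ is
\begin{equation}\label{eq:D}
\ll(\Nm\fr t)^2\min\Bigl(\frac YV,\ \frac{X^e}{(\Nm b_1)^2}\Bigr),
\end{equation}
because both terms in the minimum are $\gg1$.

\medskip

\emph{The case $b_3\ne0$.} Put $\fr u_l=(u_l,\fr t^2)$ and $\fr g_l=(g_l,\fr t^2)$. By \eqref{eq:plus} we have $\fr t^2\mid\fr u_l\fr g_i\fr g_j$. Multiplying these three relations gives $\fr t^6\mid\fr u_1\fr u_2\fr u_3(\fr g_1\fr g_2\fr g_3)^2$, so
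\begin{equation}\label{eq:t}
\Nm(\fr u_1\fr u_2\fr u_3\fr g_1\fr g_2\fr g_3)\ge(\Nm\fr t)^3.
\end{equation}
We fix $\fr t$ and, in $\lesssim1$ ways, these six divisors of $\fr t^2$. There are
\begin{equation}\label{eq:first}
\ll k^{2e}V_1V_2/\Nm(\fr u_1\fr u_2\fr g_1\fr g_2)
\end{equation}
choices for $u_1,u_2,g_1,g_2$. Next we fix the ideal $\fr l=b_1\OF\cap b_2\OF$. This leaves $\lesssim1$ choices for $b_1,b_2\in\fr t$. Since $b_3y\neq0$, equation \eqref{eq:b3} then leaves $\lesssim1$ choices for $b_3$ and $y$. By \eqref{eq:a}, the pair $(u_3,g_3)$ lies in the $\OF$-module
\[
\mathcal M=\bigl\{(u,g)\in\fr u_3\times\fr g_3:\ b_2\mid ug_1g_2+gy,\ \ b_1\mid ug_1g_2-gy\bigr\}.
\]
Let $\fr i$ be the projection of $\mathcal M$ to the first coordinate, and let $\fr j=\{g:(0,g)\in\mathcal M\}$. As $\fr g_3\mid\fr t^2\mid b_1b_2$, we have $b_1b_2\in\fr j$. Hence $\Nm\fr j\ll k^{2e}\ll V_3$, because the edges are heavy. Choosing first $u_3\ne0$ and then $g_3$, we see that the number of pairs is
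\[
\ll\frac{k^e}{\Nm\fr i}\cdot\frac{V_3}{\Nm\fr j}=\frac{k^eV_3}{[\OF^2:\mathcal M]}.
\]
We bound the index by means of the other projection. Its image lies in $\fr g_3$, and $(u,0)\in\mathcal M$ exactly when $u\in\fr u_3\fr l\,(\fr l,\fr u_3g_1g_2)^{-1}$. So the number of pairs $(u_3,g_3)$ is
\[
\ll\frac{k^eV_3}{\Nm(\fr u_3\fr g_3)}\cdot\frac{\Nm(\fr l,\fr u_3g_1g_2)}{\Nm\fr l}.
\]
By Lemma \ref{lem:count}\pr{lem:count:gcd}, the sum of the last factor over $\fr l$ is $\lesssim1$. Now $a_1,a_2$ are determined by \eqref{eq:a}, and $a_3$ by \eqref{eq:plus}. Together with \eqref{eq:D}, \eqref{eq:t} and \eqref{eq:first}, this shows that each $\fr t$ contributes
\[
\lesssim\frac{k^{3e}V}{(\Nm\fr t)^3}\cdot\frac{(\Nm\fr t)^2Y}{V}=\frac{Yk^{3e}}{\Nm\fr t}
\]
tuples. Since $\Nm\fr t\ll k^e$, the sum over $\fr t$ is $\lesssim Yk^{3e}$.

\medskip

\emph{The case $b_3=0$.} Here $a_3b_1=u_2g_1g_3$, $a_3b_2=u_1g_2g_3$ and $a_3^2=n_3G$, whence
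\[
n_3b_1b_2=u_1u_2g_3.
\]
Write $n_3\OF=4c^2\fr p\fr p'$. Since $\Nm u_l\ll k^e\le X^{e/3}$, neither $\fr p$ nor $\fr p'$ divides $u_1u_2$. So $\fr p\fr p'\mid g_3$, which implies $V_3\gg X^e$ and $u_1u_2\mid4c^2b_1b_2$.

We fix $b_1,b_2$ and put $\fr b=(b_1,b_2)$. There are $\lesssim1$ choices for $u_1,u_2$ and for the divisor $\fr t$ of $\fr b$. By \eqref{eq:b3}, each of $g_1,g_2$ determines the other, so this pair can be chosen in $\ll(V_1V_2)^{1/2}$ ways. There are $\ll k^e$ choices for $u_3$.

Now $a_1b_2+a_2b_1$ is known from \eqref{eq:plus}, and $a_1,a_2\in\fr t$. Thus $a_1$ lies in a fixed coset of $\fr tb_1\fr b^{-1}$, an ideal of norm $\ll k^e$. This leaves $\ll X^{2e}\Nm\fr b/\Nm(\fr tb_1)$ choices for $a_1$ and $a_2$. Then \eqref{eq:minus} leaves $\lesssim1$ choices for $g_3$, and $a_3$ is determined. Bounding the minimum in \eqref{eq:D} by the geometric mean and using $V_3\gg X^e$, we get
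\[
\ll\frac{(\Nm\fr t)^2\,Y^{1/2}}{(V_1V_2)^{1/2}\Nm b_1}
\]
choices for $D$. We have $X^{2e}=k^eY^{1/2}$, $\Nm\fr t\le\Nm\fr b$ and $\Nm b_1\ge\Nm b_2$, so the total is
\[
\lesssim Yk^{2e}\sum_{b_1,b_2}\frac{1}{\Nm(b_1\fr b^{-1})\Nm(b_2\fr b^{-1})}.
\]
Each of the $\ll k^e$ possible ideals $\fr b$ contributes $\lesssim1$ to this sum, and the proposition follows.
\end{proof}

\section{Individual orders}\label{sec:individual}

In this section $D$ and $\OO$ are fixed, and we will prove the following bound.

\begin{proposition}\label{prop:individual}
There is an absolute constant $0<\theta\le1/20$ with the following property. If $X=Z^{1/4+\theta}$ and $\Lambda$ has a free $X$-system with $\gtrsim X^e$ vertices, then $\rank\Lambda\gtrsim Y^{1/4+\theta/3}$.
\end{proposition}

Here $k=Z^{2\theta}$, so for large $Z$ any factor $\lesssim1$ is at most $k$. We call an element of $F$ \emph{small} if it is a quotient of two elements of $\OF$ of size at most $k^{O(1)}$. A \emph{small integer} is an element of $\OF$ of size at most $k^{O(1)}$. All the exponents $O(1)$ of $k$ are absolute, and we take $\theta$ so small that $k^{O(1)}\le Z^{1/10}$ for each of the finitely many exponents that occur. There are $k^{O(e)}$ small elements, and a bounded number of field operations preserves smallness.

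By Lemma \ref{lem:edges}, the graph has $\lesssim X^ek^e$ edges, and $\lesssim(X/k)^e$ of them have $\Nm g_{ij}\le(X/k^2)^e$. We delete the endpoints of the latter edges, and also all vertices whose degree exceeds twice the average. The remaining graph has $\gtrsim X^e$ vertices, all of degree $\lesssim k^e$, and
\begin{equation}\label{eq:large}
\Nm g_{ij}>(X/k^2)^e\qquad\text{for every edge }ij.
\end{equation}
We work in this graph for the rest of the section.

Since the system is free, every $\gamma_{ij}$ lies in $R$. For an edge $ij$ write $\gamma_{ij}=a+b\sqrt D$. The identity $\gamma_{ij}^2=2a\gamma_{ij}-g_{ij}$ shows that $u_{ij}\in(a,g_{ij})$. As $a^2=g_{ij}+Db^2$, we obtain
\begin{equation}\label{eq:gcd}
u_{ij}^2\in(g_{ij},D).
\end{equation}

\begin{lemma}\label{lem:divisor}
Let $i$ be a vertex, and let $\nu\in\OF$ be non-zero of size $Z^{O(1)}$. Then $i$ has $\lesssim1$ neighbours $j$ such that $g_{ij}\mid m_j\nu$ for some small integer $m_j\ne0$.
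\end{lemma}

\begin{proof}
By the divisor bound, it suffices to show that the ideal $\gamma_{ij}\OK+\nu\OK$ determines $j$. Suppose that $j$ and $l$ give the same ideal, and put $\xi=\gamma_{ij}/\gamma_{il}$. The quotient of $\gamma_{il}\OK$ by this ideal divides $m_l$, so $m_l\xi\in\OK$. Taking traces to $F$ shows that $2D\OK\subseteq R$, so $2Dm_l\xi\in R$. Also $g_{il}\xi\in R$. By \eqref{eq:gcd}, the small integer $m=2m_lu_{il}^2\ne0$ satisfies $m\xi\in R$. Thus
\[
\beta:=(m\xi)^2\gamma_{ll}\bar\gamma_{jj}=a+b\sqrt D\qquad\text{with }a,b\in\OF.
\]
For each embedding $\sigma$ of $K$ put $r_\sigma=\sigma(\gamma_{ii}\gamma_{ll}/\gamma_{il}^2)$. By \eqref{eq:CS} we have $r_\sigma\ge1$ and $|\sigma(\beta)|\le r_\sigma\,\sigma(m^2g_{jj})$, and by \eqref{eq:large} we have $\prod_\sigma r_\sigma\ll k^{4e}$. Since $2b\sqrt D=\beta-\bar\beta$, it follows that
\[
\Nm b\le\bigl(k^{O(1)}X/\sqrt Z\bigr)^e<1.
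\]
So $\beta\in F$, and $\beta\bar\beta$ is a square in $F$. Then $g_{jj}g_{ll}$ is a square as well, and (S2) gives $j=l$.
\end{proof}

Now consider a triangle with vertices $1,2,3$, and let $J$ be the set of their common neighbours. For $j\in J\cup\{1,2,3\}$ put
\[
x_j=\gamma_{2j}\bar\gamma_{3j},\qquad y_j=\gamma_{3j}\bar\gamma_{1j},\qquad z_j=\gamma_{1j}\bar\gamma_{2j},
\]
so that
\begin{equation}\label{eq:xyz}
x_jy_jz_j=g_{1j}g_{2j}g_{3j}\in F^\times.
\end{equation}
Let $[\xi,\xi']$ be the coefficient of $\sqrt D$ in $\xi\bar\xi'$. This is a non-degenerate alternating $F$-bilinear form on $K$. The products $z_j\bar z_l$ are balanced, so $\|[z_j,z_l]\|\ll k$, and $[z_2,z_1]=u_{12}\ne0$. Hence $z_1,z_2$ is an $F$-basis of $K$ in which every $z_j$ has small coordinates. The same is true of the $x_j$ in the basis $x_2,x_3$, and of the $y_j$ in the basis $y_3,y_1$. Below, all forms in the variables $x,y,z\in K$ are defined over $F$, and their coefficients refer to these three bases.

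\begin{lemma}\label{lem:bilinear}
There is a number $t\lesssim1$, independent of the triangle, such that a non-zero bilinear form in two of the variables $x,y,z$ vanishes at $(x_j,y_j,z_j)$ for at most $t$ indices $j\in J$. The same holds for a non-zero linear form in one of the variables.
\end{lemma}

\begin{proof}
Fix $l\in J$. If $z_j\in Fz_l$, then $z_j/z_l$ is small, so $g_{1j}$ divides $mz_l\bar z_l$ for a small integer $m\ne0$. By Lemma \ref{lem:divisor} this happens for $\lesssim1$ indices $j\in J$. By cyclic symmetry, the claim follows for all linear forms, and hence for bilinear forms of rank one.

Again by symmetry, it remains to treat a form of rank two in $y$ and $z$. Its vanishing means that $\phi(z_j)\in F\bar y_j$, where $\phi$ is a fixed $F$-linear automorphism of $K$. By the first paragraph we may assume that there are three solutions with pairwise non-proportional $z_j$. They determine $\phi$ up to a scalar, so we may take the matrix of $\phi$ in the bases $z_1,z_2$ and $\bar y_3,\bar y_1$ to consist of small integers. Then $\phi(z_j)/\bar y_j$ is small for every solution $j$. Put
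\[
\omega=z_1\phi(z_2)-z_2\phi(z_1)\in R.
\]
If $\omega=0$, then $\phi$ is multiplication by some $\xi\in K^\times$. Every solution then has $y_jz_j\in F\bar\xi$, and so $x_j\in F\bar\xi^{-1}$ by \eqref{eq:xyz}. This holds for $\lesssim1$ indices $j$.

Suppose that $\omega\ne0$, and write a solution as $z_j=w_1z_1+w_2z_2$. Then
\[
w_1\omega=z_j\phi(z_2)-z_2\phi(z_j),\qquad w_2\omega=z_1\phi(z_j)-z_j\phi(z_1).
\]
Both $z_j$ and $\bar y_j$ lie in $\gamma_{1j}R$, and $w_1,w_2$ are small and not both zero. Clearing denominators, we get $m\omega\in\gamma_{1j}R$ for a small integer $m\ne0$, so $g_{1j}\mid m^2\omega\bar\omega$. The element $\omega\bar\omega$ has size $Z^{O(1)}$, being a combination of balanced products with small integer coefficients. Lemma \ref{lem:divisor} completes the proof.
\end{proof}

We call a triangle \emph{rich} if $|J|>3t$.

\begin{lemma}\label{lem:pencil}
For a rich triangle, the trilinear forms that vanish at $(x_j,y_j,z_j)$ for all $j\in J$ form a space of dimension at most $2$.
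\end{lemma}

\begin{proof}
Let $\mathcal W$ be the space of functions on $J$ given by trilinear forms. We have to show that $\dim\mathcal W\ge6$. By Lemma \ref{lem:bilinear}, a product of at most three non-zero linear or bilinear forms cannot vanish on all of $J$. In particular $\dim\mathcal W\ge4$, so there are three indices in $J$ at which the evaluations on $\mathcal W$ are linearly independent. Let $\mathcal W_0$ be the subspace of functions that vanish at these indices, and choose non-zero bilinear forms $\psi(x,y)$ and $\psi'(x,z)$ that vanish there too.

The maps $\ell\mapsto\psi(x,y)\ell(z)$ and $\ell'\mapsto\psi'(x,z)\ell'(y)$ embed two-dimensional spaces of linear forms into $\mathcal W_0$. If $\dim\mathcal W\le5$, then both maps are bijective. So there are bases $\ell_1,\ell_2$ and $\ell_1',\ell_2'$ with $\psi\ell_1=\psi'\ell_1'$ and $\psi\ell_2=\psi'\ell_2'$ on $J$. But then
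\[
\psi(x,y)\,\psi'(x,z)\,\bigl(\ell_1(z)\ell_2'(y)-\ell_2(z)\ell_1'(y)\bigr)
\]
vanishes on $J$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:rich}
At most $k^{O(e)}$ vertices belong to a rich triangle.
\end{lemma}

\begin{proof}
Let $1,2,3$ be a rich triangle, and let $\Phi(x,y,z)$ be the coefficient of $\sqrt D$ in $xyz$. The products $x_iy_jz_l$ are balanced, so the eight coefficients of this trilinear form lie in $\OF$ and have size $Z^{O(1)}$. From $y_1z_1=g_{11}\bar x_1$ we get $\Phi(x,y_1,z_1)=g_{11}[x,x_1]$. Thus $g_{11}$ divides a non-zero coefficient of $\Phi$, and the coefficients determine the vertex $1$ up to $\lesssim1$ choices. We will show that they can be chosen in only $k^{O(e)}$ ways.

By \eqref{eq:xyz}, $\Phi$ lies in the space of Lemma \ref{lem:pencil}. This space is defined by linear equations with small coefficients in eight unknowns. By Cramer's rule it contains forms $\Phi_1,\Phi_2$ with small coefficients such that
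\[
\Phi=s_1\Phi_1+s_2\Phi_2,
\]
where $s_1,s_2$ are coefficients of $\Phi$. If the space is one-dimensional, we take $\Phi_2=0$. For indeterminates $S=(S_1,S_2)$, let $f(z;S)$ be the determinant of the bilinear form $(S_1\Phi_1+S_2\Phi_2)(\cdot,\cdot,z)$. It is a quadratic form in $z$ and in $S$. Its discriminant with respect to $z$ is a binary quartic form $P(S)$, and both $f$ and $P$ have small coefficients. Put $s=(s_1,s_2)$. From $\Phi=(xyz-\bar x\bar y\bar z)/(2\sqrt D)$ we compute
\begin{equation}\label{eq:thue}
f(z;s)=-u_{23}u_{31}\,z\bar z,\qquad P(s)=4D(u_{12}u_{23}u_{31})^2.
\end{equation}

We claim that $P$ has two non-proportional linear factors over $\overline F$. Otherwise $P=c_0\ell^4$ with $c_0\in F^\times$ and a linear form $\ell$ over $F$, and $c_0$ is not a square by \eqref{eq:thue}. Let $j\in J$. In bases that begin with $x_j$ and $y_j$, the matrix of $(S_1\Phi_1+S_2\Phi_2)(\cdot,\cdot,z_j)$ has first entry zero. So $f(z_j;S)$ is a product of two linear forms over $F$, which are non-zero by \eqref{eq:thue}. At a zero $S\in F^2$ of either factor, the binary form $f(\cdot;S)$ vanishes at $z_j$. Its discriminant $c_0\ell(S)^4$ is then a square, which forces $\ell(S)=0$. Hence $f(z_j;S)$ is a constant multiple of $\ell(S)^2$.

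This holds for three pairwise non-proportional $z_j$, so $f(z;S)=\ell(S)^2f_0(z)$. Therefore $z\bar z$ is proportional to one of $f(z;1,0)$ and $f(z;0,1)$, which have small coefficients. The quotient of the discriminant of a binary quadratic form by the square of its value at $z_j$ is unchanged by scaling. So $4Du_{12}^2/(g_{1j}g_{2j})^2$ is small, and $D\mid m(g_{1j}g_{2j})^2$ for a small integer $m\ne0$. By \eqref{eq:gcd}, $D$ divides the non-zero small integer $m(u_{1j}u_{2j})^4$. This contradicts $\Nm D\asymp Z^e$ and proves the claim.

There are $k^{O(e)}$ choices for the coefficients of $\Phi_1,\Phi_2$ and for $u_{12}u_{23}u_{31}$. We fix them, and let $E$ be the splitting field of $P$ over $F$, so that $[E:F]\le24$. We can write $m_0P=\ell_1\ell_2\ell_3\ell_4$, where $m_0\ne0$ and the coefficients of the linear forms $\ell_i$ are integers of $E$ of size $Z^{O(1)}$, and $\ell_1,\ell_2$ are not proportional. By \eqref{eq:thue}, both $\ell_1(s)$ and $\ell_2(s)$ divide a fixed non-zero integer of size $Z^{O(1)}$. Lemma \ref{lem:count}\pr{lem:count:div} leaves $\lesssim1$ choices for them, and hence for $s$.
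\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:individual}]
We delete the at most $k^{O(e)}\le Y^{1/10}$ vertices of Lemma \ref{lem:rich}. There remain $\gtrsim X^e$ vertices, all of degree $\lesssim k^e$, and the vertices of each remaining triangle have at most $3t\lesssim1$ common neighbours. Lemma \ref{lem:graph}\pr{lem:graph:four} gives $\rank\Lambda\gtrsim X^ek^{-e/3}=Y^{1/4+\theta/3}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By a dyadic decomposition we may restrict to fields with $Y/2<\Delta_K\le Y$. For each of them we choose $D$ as in Section \ref{sec:prelim}. In case \pr{thm:main:free} we also restrict to $H\le h_K<2H$, where $1\le H\le Y^{1/9}$, and in case \pr{thm:main:all} we put $H=1$. It suffices to show that $\lesssim Y^{1-9\delta/2}$ of these fields have a universal, respectively $1$-universal, lattice $\Lambda$ of rank $r\le Y^{3/10-\delta}H^{-6/5}$. Define $X$ by
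\[
X^e=Y^{3/10-9\delta/10}H^{-1/5}.
\]
Since $\frac3{10}-\frac1{36}-\frac1{45}=\frac14$, we have $Z^{1/4}\le X\le Z^{3/10}$. Moreover,
\begin{equation}\label{eq:choice}
r\le Y^{-\delta/10}X^e/H,\qquad k^{3e}=Y^{-9\delta/2}X^e/H.
\end{equation}

We first discard the fields with few split primes. Let $\mathcal P$ be the set of primes of $F$ that have a totally positive generator and norm between $X^{e/2}$ and $2X^{e/2}$. By the prime ideal theorem for ray classes, $|\mathcal P|\gtrsim X^{e/2}\ge Y^{1/8}$. Choose a Schwartz function $w\ge0$ on $\R^e$, with compactly supported Fourier transform, such that $w(D/Z)\ge1$ for all our $D$. Let $\fr m$ be a product of four primes from $\mathcal P$. Then $\Nm\fr m\ll Y^{3/5}$, so the non-zero elements of the dual lattice of $\fr m$ have size $\gg Z^{-3/5}$. By Poisson summation, for large $Z$ the weight $w(\cdot/Z)$ has the same sum over every residue class modulo $\fr m$. So only the quadruples with square product contribute when we expand the fourth power in
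\[
\sum_{D\in\OF}w(D/Z)\biggl(\sum_{\fr p\in\mathcal P}\Bigl(\frac D{\fr p}\Bigr)\biggr)^4,
\]
and this sum is $\ll Y|\mathcal P|^2$. Each of our $D$ is divisible by $O(1)$ primes from $\mathcal P$. If fewer than $|\mathcal P|/3$ of these primes split in $K$, then the inner sum is at most $-|\mathcal P|/4$. This happens for $\ll Y/|\mathcal P|^2\lesssim Y^{3/4}$ fields, which we discard.

Next we construct an $X$-system in $\Lambda$. Let $C^+$ be the narrow class group of $K$. In case \pr{thm:main:free} put $C=C^+$. In case \pr{thm:main:all} let $C$ be the cokernel of the endomorphism $2(1-\tau)$ of $C^+$, where $\tau$ is conjugation. We claim that $|C|\lesssim H$, which is clear in the first case. In the second case, let $A$ be the subgroup of $C^+$ fixed by $\tau$. The ambiguous class number formula \cite[Ch.~13, Lemma~4.1]{La} gives $|A|\ll_F2^{\omega}\lesssim1$, where $\omega$ is the number of primes ramified in $K/F$. As $(1-\tau)^2$ kills $C^+[2]$, we have $|C^+[2]|\le|A|^2$. Therefore $|C|=|\ker2(1-\tau)|\le|A|^3\lesssim1$.

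Choose a prime $\fr P$ of $K$ above each split $\fr p\in\mathcal P$. Since $H\le Y^{1/9}$, the Cauchy--Schwarz inequality gives $\gtrsim X^e/H$ unordered pairs $\fr P\ne\fr P'$ with the same image in $C$. The ideal $\fr P'\bar{\fr P}'$ has a totally positive generator, so for each such pair
\[
\fr P\bar{\fr P}'=\alpha\fr a^2,\qquad\alpha\text{ totally positive},\qquad\fr a\bar{\fr a}=\OK,
\]
with $\fr a=\OK$ in case \pr{thm:main:free}. By assumption, there is $v\in K\Lambda$ with $Q(v)=\alpha$ and $\fr av\subseteq\Lambda$. Since $\alpha\bar\alpha\OF=\fr p\fr p'$, these vectors, multiplied by suitable units of $F$, form an $X$-system as in Proposition \ref{prop:triangles}. It has $M\gtrsim X^e/H$ vertices.

Finally, we delete one vertex from each of the $\lesssim k^{3e}$ edges that are not heavy, and one from each of the $T(D)$ triangles with three heavy edges. No triangle survives, so by Lemma \ref{lem:graph}\pr{lem:graph:three} at most $2r$ vertices remain. In view of \eqref{eq:choice}, this forces $T(D)\ge M/2\gtrsim X^e/H$ when $Y$ is large. By Proposition \ref{prop:triangles} and \eqref{eq:choice}, the number of such $D$ is
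\[
\lesssim Yk^{3e}H/X^e=Y^{1-9\delta/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Kq}]
We have $m(K_q)\gg q^{1/4}$ by \cite[Thm.~1.1]{Ya2}. This proves the claim if $h_{K_q}>q^{1/9}$. Otherwise we also apply Theorem \ref{thm:main}\pr{thm:main:free} with $F=\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
Let $\theta$ and $X=Z^{1/4+\theta}$ be as in Proposition \ref{prop:individual}, and put $\eta=\theta/4$. It suffices to find $\gtrsim X^e$ totally positive elements of the order whose norms to $\Q$ are at most $X^e$ and lie in distinct classes modulo $\Q^{\times2}$. Indeed, vectors representing these elements give a free $X$-system in any universal lattice.

\pr{thm:every:field} Here $F=\Q$, $D=Z=q$ and $c=2$. The fundamental unit has norm $-1$, so every ideal has a totally positive generator. We count ideals by the argument of Vinogradov--Linnik \cite{VL}. Let $\chi$ be the Legendre symbol modulo $q$, and put $A=q^{1/4+\theta/2}$. By Burgess's bound \cite[Thm.~12.6]{IK}, there is $\theta'>0$ with $\sum_{a\le L}\chi(a)\ll Lq^{-\theta'}$ for all $L\ge A$. Splitting the sum at $a=A$, we find that the number of ideals of norm at most $X$ is
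\[
\sum_{ab\le X}\chi(a)=L(1,\chi)X+O\bigl(A+Xq^{-\theta'}\log q\bigr).
\]
This is $\gtrsim X$ by Siegel's bound $L(1,\chi)\gg_\varepsilon q^{-\varepsilon}$. Each norm belongs to $\lesssim1$ ideals, so there are $M\gtrsim X$ distinct norms. Put $U=\lceil2X/M\rceil\lesssim1$. At most $X/U\le M/2$ of these norms are divisible by a square greater than $U^2$, and each square class contains at most $U$ of the others. So the norms meet $\gtrsim X$ square classes.

\pr{thm:every:order} Write $K=F(\sqrt{D_0})$ with $D_0\in\OF$, and choose $c$ with $c\,\OK\subseteq\OF[\sqrt{D_0}]$. Then $\OO_n$ satisfies \eqref{eq:setup} with $D=p^{2n}D_0$ and $Z=p^{2n}$. Let $\mathcal E$ be the closure of the group of squares of units of $\OK$ in $(\OK\otimes\Z_p)^\times$. Leopoldt's conjecture, which Brumer \cite{Br} proved for abelian fields, says that $\mathcal E$ has $\Z_p$-rank $[K:\Q]-1$. The elements of $\mathcal E$ have norm $1$, so $\mathcal E\cap\Z_p^\times$ is finite. Thus $\mathcal E\,\Z_p^\times$ has full rank, and it contains $1+p^{n_0}(\OK\otimes\Z_p)$ for some $n_0\ge1$.

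By the prime ideal theorem for the narrow ray class group modulo $p^{n_0}$, there are $\gg X^e/\log X$ totally positive elements $\pi\equiv1\pmod{p^{n_0}}$ of $\OK$ whose norms are distinct primes up to $X^e$. Each of them lies in $\mathcal E\,\Z_p^\times$, so there is a unit $\epsilon$ with $\epsilon^2\pi\in\Z+p^n\OK\subseteq\OO_n$. The elements $\epsilon^2\pi$ have the required properties.

For the last assertion of the theorem, take for $K$ any of the cyclic fields $K_q$ of the given even degree.
\end{proof}

\end{document}
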